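# A short proof of the Dupuis–Spiliopoulos–Wang bound for importance sampling of multiscale diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis, Spiliopoulos and Wang showed that a subsolution $U$ of the homogenized Hamilton–Jacobi equation gives an importance sampling scheme whose second moment decays at rate at least $G+U$, where $G$ is the value function. We deduce this from one pathwise inequality, proved by Itô's formula and applied twice. The proof uses no variational representation, no weak convergence of processes and no large deviation principle. It also removes the assumption that $U$ has second derivatives.

## 1. The theorem

Let $\delta=\delta(\epsilon)>0$ satisfy $\delta/\epsilon\to0$ as $\epsilon\to0$. Let $X=X^\epsilon$ solve, in $\mathbb R^d$,

$$
dX_s=\Big[\frac\epsilon\delta\, b+c\Big]\Big(X_s,\frac{X_s}\delta\Big)ds+\sqrt\epsilon\,\sigma\Big(X_s,\frac{X_s}\delta\Big)dW_s,\qquad X_0=x_0,\quad 0\le s\le T.
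$$

The equation is autonomous, so starting at time $0$ loses no generality. The coefficients are periodic in their second variable $y$, which we regard as a point of a torus $\mathbb T^d$. Put

$$
a=\sigma\sigma^{\mathsf T},\qquad \mathcal L_x=b(x,y)\cdot\nabla_y+\tfrac12\,a(x,y):\nabla_y^2 .
$$

We make the assumptions of [5].

* **(A1)** The functions $b,\sigma$ and their derivatives $\partial_x,\partial_x^2,\partial_y$ are bounded and continuous. The function $c$ is bounded and Lipschitz. The matrix $a$ is uniformly positive definite.
* **(A2)** $\int b(x,y)\,\mu_x(dy)=0$, where $\mu_x$ is the invariant probability measure of $\mathcal L_x$.

Let $\chi$ solve the cell problem $\mathcal L_x\chi=-b$ with $\chi(x,0)=0$, and set $J=I+\partial\chi/\partial y$. The normalization of $\chi$ does not affect $J$. (Section 3.1 of the arXiv version of [5] prints $+b$ in the cell problem. The intended sign is $-b$, as in the explicit formulas of its Sections 5 and 6, and in [14].) Define

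$$
r(x)=\int Jc\,d\mu_x,\qquad q(x)=\int JaJ^{\mathsf T}d\mu_x,\qquad \ell(x,v)=\tfrac12\,(v-r(x))\cdot q(x)^{-1}(v-r(x)),
$$

$$
\bar H(x,p)=p\cdot r(x)-\tfrac12\,p\cdot q(x)p=\min_v\,[\,p\cdot v+\ell(x,v)\,]. \tag{1}
$$

For a bounded continuous function $h:\mathbb R^d\to\mathbb R$, let

$$
G(s,x)=\inf\Big\{\int_s^T\ell(\phi,\dot\phi)\,d\theta+h(\phi(T)):\ \phi\text{ absolutely continuous},\ \phi(s)=x\Big\}.
$$

A *subsolution* is a $C^1$ function $F(s,x)$ with

$$
\partial_sF+\bar H(x,\nabla F)\ge0,\qquad F(T,\cdot)\le h, \tag{2}
$$

where $\nabla=\nabla_x$. Its *control* is the process

$$
u^F_s=-(\sigma^{\mathsf T}J^{\mathsf T})(X_s,X_s/\delta)\,\nabla F(s,X_s).
$$

For a bounded progressively measurable process $w$, write

$$
Z(w)=\exp\Big\{\frac1{\sqrt\epsilon}\int_0^Tw\cdot dW-\frac1{2\epsilon}\int_0^T|w|^2ds\Big\},\qquad\text{so that}\quad \mathrm E\,Z(w)=1.
$$

To estimate $\mathrm E\,e^{-h(X_T)/\epsilon}$ with a control $u$, one samples $e^{-h(X_T)/\epsilon}/Z(u)$ under the measure $Z(u)\,d\mathrm P$. The second moment of this estimator is

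$$
Q^\epsilon=\mathrm E\big[e^{-2h(X_T)/\epsilon}/Z(u)\big].
$$

**Theorem.** *Assume (A1) and (A2), and let $h$ be bounded and continuous. Let $U$ be a subsolution on $[0,T]\times\mathbb R^d$ with $\nabla U$ bounded, and take $u=u^U$. Then*

$$
\liminf_{\epsilon\to0}\,-\epsilon\log Q^\epsilon\ \ge\ G(0,x_0)+U(0,x_0).
$$

## 2. Previous work and what is new

This is Theorem 4.1 of Dupuis, Spiliopoulos and Wang [5], who also assume that $\nabla^2U$ exists and is bounded and continuous. It builds on the subsolution approach of Dupuis and Wang [6].

The proof in [5] turns $Q^\epsilon$ into a stochastic control problem by the Boué–Dupuis representation. It then passes to the limit by adapting the weak convergence analysis of Dupuis and Spiliopoulos [4]. That step requires tightness of controlled processes and occupation measures, identification of their limits, and reduction of relaxed controls to ordinary ones. Its details are not given in [5].

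The later extensions to slow–fast systems [14], random environments [15] and moderate deviations [12] use the same method. I know of no earlier proof of the theorem that avoids it.

**The contribution here is the proof.** It has two steps.

1. Every subsolution $F$ gives, up to small errors, the *pathwise* bound $e^{-h(X_T)/\epsilon}\le e^{-F(0,x_0)/\epsilon}Z(u^F)$.
2. There are subsolutions $V$ with $V(0,x_0)$ arbitrarily close to $G(0,x_0)$. This step is deterministic.

The second moment contains two factors $e^{-h(X_T)/\epsilon}$. We bound one using $U$, which cancels the denominator $Z(u)$. We bound the other using $V$, which leaves a density of mean one.

Besides basic stochastic calculus, the only outside input is the classical theory of elliptic operators on a torus, which is already needed to define $\chi$. Section 6 also proves Proposition 4.2 of [5], on probabilities, whose proof is omitted there.

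The ingredients have precedents. The function $g$ below is a perturbed test function in the sense of Papanicolaou, Stroock and Varadhan [13] and Evans [7]. Feng and Kurtz [8] use such functions for large deviations. In discrete settings, subsolutions have been used to bound likelihood ratios along paths [3] and have been related to Lyapunov inequalities [2]. Step 2 is a form of the duality of Fleming and Vermes [9] and Vinter [16]. We prove it directly, by a mollification in the spirit of Krylov [11].

## 3. Preliminaries

### The cell problems

We use the following classical facts; see [1, Ch. 3] and [10, Chs. 3, 6, 9]. Let $\mathcal L$ be a uniformly elliptic operator on $\mathbb T^d$ with Lipschitz coefficients and no zeroth-order term. Its invariant probability measure $\mu$ has full support. Let $(E_2,E_0)$ be either $(C^{2,1/2},C^{0,1/2})$ or $(W^{2,d+1},L^{d+1})$. The Fredholm alternative says that

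$$
\Lambda:\{\psi\in E_2:\psi(0)=0\}\times\mathbb R\to E_0,\qquad \Lambda(\psi,m)=m-\mathcal L\psi,
$$

is an isomorphism. If $\Lambda(\psi,m)=f$ is Hölder continuous, then $m=\int f\,d\mu$.

We record the dependence on $x$. By (A1), the coefficients of $\mathcal L_x$ vary continuously within a compact subset of $C^{0,1/2}$ consisting of Lipschitz, uniformly elliptic coefficients. Hence $\Lambda_x^{-1}$ is bounded and continuous in $x$, for both pairs of spaces. For the Sobolev pair, $\Lambda_x$ has two bounded continuous derivatives in $x$. So does $\Lambda_x^{-1}$, because $\partial(\Lambda^{-1})=-\Lambda^{-1}(\partial\Lambda)\Lambda^{-1}$. This has three consequences.

**(a)** *The function $\chi$ and its derivatives in $(x,y)$ up to order two are bounded and continuous.* Indeed, $(\chi_i,0)=\Lambda_x^{-1}b_i$ by (A2). The Hölder pair controls $\nabla_y^2\chi$. The Sobolev pair controls the other derivatives, since $W^{2,d+1}\subset C^1$. In particular, $u^U$ is bounded.

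**(b)** *Let $H(x,y,p)=p\cdot Jc-\frac12|\sigma^{\mathsf T}J^{\mathsf T}p|^2$. There is a function $\Psi(x,y,p)$, jointly continuous together with $\nabla_y\Psi$ and $\nabla_y^2\Psi$, such that*

$$
H+\mathcal L_x\Psi=\bar H. \tag{3}
$$

Indeed, $(x,p)\mapsto H(x,\cdot,p)$ is continuous into $C^{0,1/2}$ and has $\mu_x$-mean $\bar H(x,p)$. So we can take $(\Psi,\bar H)=\Lambda_x^{-1}H$.

**(c)** *The functions $r,q$ are bounded and continuous, and $q(x)$ is positive definite.* Boundedness follows from (a), and continuity follows as in (b). If $p\cdot q(x)p=0$, then $J^{\mathsf T}p=p+\nabla_y(p\cdot\chi)$ vanishes on the whole torus. Integrating in $dy$ gives $p=0$.

### The perturbed test function

Let $\mathcal A=(\frac\epsilon\delta b+c)\cdot\nabla+\frac\epsilon2\,a:\nabla^2$ be the generator of $X$. In this subsection, functions of $y$ are evaluated at $y=x/\delta$.

Let $f(s,x)$ be smooth with bounded derivatives of every positive order, and let $\psi(s,x,y)$ be smooth with compact support. Set

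$$
g(s,x)=f+\delta\,\chi\cdot\nabla f+\frac{\delta^2}\epsilon\,\psi .
$$

Then, uniformly in $(s,x)$ as $\epsilon\to0$,

$$
\begin{gathered}
g=f+o(1),\qquad \nabla g=J^{\mathsf T}\nabla f+o(1),\\
(\partial_s+\mathcal A)g=\partial_sf+\nabla f\cdot Jc+\mathcal L_x\psi+o(1).
\end{gathered}\tag{4}
$$

The first two statements are immediate from (a). For the third, the chain rule gives

$$
(\partial_s+\mathcal A)\big[\varphi(s,x,x/\delta)\big]=\frac\epsilon{\delta^2}\,\mathcal L_x\varphi+\frac1\delta\,c\cdot\nabla_y\varphi+O\Big(\frac\epsilon\delta\Big)
$$

whenever $\varphi$ has bounded first and second derivatives. So the three terms of $g$ contribute, respectively,

$$
\partial_sf+\Big(\frac\epsilon\delta b+c\Big)\cdot\nabla f+O(\epsilon),\qquad
-\frac\epsilon\delta\, b\cdot\nabla f+\nabla f\cdot\frac{\partial\chi}{\partial y}c+O(\epsilon),\qquad
\mathcal L_x\psi+O\Big(\frac\delta\epsilon\Big).
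$$

The singular terms cancel, which proves (4).

## 4. The two lemmas

Adding the same constant to $h$ and $U$ shifts both sides of the theorem equally. We therefore assume $h\ge0$.

Let $B$ be the closed ball of radius $R$ about $x_0$, and put

$$
K=[0,T]\times B,\qquad \Omega_R=\{X_s\in B\text{ for all }s\le T\}.
$$

A *subsolution on $K$* is a function in $C^1(K)$ that satisfies (2) there.

**Lemma 1.** *Let $F$ be a subsolution on $K$, and let $\eta>0$. For all small $\epsilon$ there is a bounded progressively measurable process $w$ such that, almost surely on $\Omega_R$,*

$$
\sup_{s\le T}|w_s-u^F_s|\le\eta\qquad\text{and}\qquad e^{-h(X_T)/\epsilon}\le e^{-(F(0,x_0)-\eta)/\epsilon}\,Z(w).
$$

*Proof.* Put $\gamma=\eta/(3+T)$. Approximate $F$ in $C^1(K)$ by a smooth compactly supported function $f$. Then cut off and mollify $\Psi(x,y,\nabla f(s,x))$ to obtain a smooth compactly supported function $\psi$. By (2) and (3), we can do this so that on $K\times\mathbb T^d$

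$$
|f-F|\le\gamma,\qquad|\sigma^{\mathsf T}J^{\mathsf T}\nabla(f-F)|\le\gamma,\qquad \partial_sf+H(x,y,\nabla f)+\mathcal L_x\psi\ge-\gamma. \tag{5}
$$

Form $g$ from $f$ and $\psi$, and let

$$
w_s=-\sigma^{\mathsf T}(X_s,X_s/\delta)\,\nabla g(s,X_s).
$$

By (4) and (5), $w$ is bounded, and $|w-u^F|\le\gamma+o(1)$ on $\Omega_R$. Itô's formula for $g(s,X_s)$ can be written as

$$
\epsilon\log Z(w)=g(0,x_0)-g(T,X_T)+\int_0^T\Big[(\partial_s+\mathcal A)g-\tfrac12|\sigma^{\mathsf T}\nabla g|^2\Big](s,X_s)\,ds .
$$

By (4), the integrand equals $\partial_sf+H(x,y,\nabla f)+\mathcal L_x\psi+o(1)$. Using (5) and $F(T,\cdot)\le h$, we obtain on $\Omega_R$

$$
\epsilon\log Z(w)\ge F(0,x_0)-h(X_T)-(2+T)\gamma-o(1).
$$

The $o(1)$ bounds are deterministic, so they are at most $\gamma$ for small $\epsilon$. ∎

**Lemma 2.** *For every $\eta>0$ there is a subsolution $V$ on $K$ with $V(0,x_0)\ge G(0,x_0)-\eta$.*

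*Proof.* Using a constant path, and then a path that begins with a straight segment, we get

$$
0\le G(s,x)\le h(x)+(T-s)\,\ell(x,0), \tag{6}
$$

$$
G(s,x)\le G(s+\tau,x+\tau v)+\int_0^\tau\ell(x+\theta v,v)\,d\theta\qquad(0\le\tau\le T-s). \tag{7}
$$

By (c), $|v|^2\le C(1+\ell(x,v))$. Thus $G(s,x)$ is the infimum over $\beta\in L^2([0,T];\mathbb R^d)$ of the cost of the path $x+\int_s^{\,\cdot}\beta$. Each such cost is continuous in $(s,x)$. So $G$ is upper semicontinuous, and in particular measurable.

Write $\zeta=(s,x)$ and $\zeta'=(s',x')$. Fix a smooth probability density $k$ with compact support in the interior of the convex set $K$. For $0<\rho<1$, set

$$
G_\rho(\zeta)=\int G\big((1-\rho)\zeta+\rho\zeta'\big)\,k(\zeta')\,d\zeta',\qquad \zeta\in K.
$$

A change of variables moves $\zeta$ into the argument of $k$, so $G_\rho$ is smooth. Fix $\gamma>0$. We check three inequalities for small $\rho$.

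*Interior.* Apply (7) at $(1-\rho)\zeta+\rho\zeta'$ with time step $(1-\rho)\tau$. Integrate against $k$, divide by $\tau$, and let $\tau\downarrow0$. For all $v$ and all interior $\zeta$, hence by continuity all $\zeta\in K$, this gives

$$
\partial_sG_\rho+v\cdot\nabla G_\rho+(1-\rho)\int\ell\big((1-\rho)x+\rho x',v\big)\,k(\zeta')\,d\zeta'\ge0 .
$$

The last term is a quadratic polynomial in $v$. As $\rho\to0$, its coefficients converge to those of $\ell(x,\cdot)$, uniformly in $x\in B$. Since $|v|^2\le C(1+\ell)$, for small $\rho$ we have

$$
\partial_sG_\rho+v\cdot\nabla G_\rho+(1+\gamma)\,\ell(x,v)+\gamma\ge0\qquad\text{on }K,\text{ for all }v.
$$

*Terminal time.* By (6) and the uniform continuity of $h$ on $B$, we have $G_\rho(T,\cdot)\le h+\gamma$ on $B$ for small $\rho$.

*Initial point.* Apply (7) at $(0,x_0)$ with $\tau=\rho s'$ and $v=(x'-x_0)/s'$. This $v$ is bounded on the support of $k$. Hence $G_\rho(0,x_0)\ge G(0,x_0)-\gamma$ for small $\rho$.

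Now put

$$
V=\frac{G_\rho-\gamma\,(1+T-s)}{1+\gamma}.
$$

Then $\partial_sV+v\cdot\nabla V+\ell(x,v)\ge0$ for all $v$, and $V(T,\cdot)\le h/(1+\gamma)\le h$. By (1), $V$ is a subsolution on $K$. Finally,

$$
V(0,x_0)\ge\frac{G(0,x_0)-(2+T)\gamma}{1+\gamma},
$$

which is at least $G(0,x_0)-\eta$ for small $\gamma$. ∎

## 5. Proof of the theorem

Write $Y=e^{-2h(X_T)/\epsilon}/Z(u)$, so that $Q^\epsilon=\mathrm E\,Y$. Put $M=G(0,x_0)+U(0,x_0)$.

**Paths that leave a large ball.** Apply (4) and Itô's formula with $f(s,x)=x_i$ and $\psi=0$. For small $\epsilon$, each coordinate of $X_s-x_0$ stays within a constant $C$ of a continuous martingale that starts at $0$ and has quadratic variation at most $C\epsilon$. The exponential martingale inequality gives, for $R>C\sqrt d$,

$$
\mathrm P(\Omega_R^c)\le2d\,\exp\Big\{-\frac{(R/\sqrt d-C)^2}{2C\epsilon}\Big\}.
$$

Also,

$$
Y^2\le Z(u)^{-2}=Z(-2u)\exp\Big\{\frac3\epsilon\int_0^T|u|^2ds\Big\},
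$$

so $\mathrm E\,Y^2\le e^{C'/\epsilon}$. Neither $C$ nor $C'$ depends on $R$ or $\epsilon$. By Cauchy–Schwarz, we can therefore fix $R$ so large that

$$
\mathrm E[Y;\Omega_R^c]\le e^{-M/\epsilon}\qquad\text{for all small }\epsilon. \tag{8}
$$

**Paths that stay in the ball.** Let $V$ be any subsolution on $K$, and let $0<\eta<1$. Apply Lemma 1 to $U$ and to $V$, obtaining processes $w$ and $w'$. Multiplying the two inequalities gives, on $\Omega_R$,

$$
Y\le e^{-(U(0,x_0)+V(0,x_0)-2\eta)/\epsilon}\ \frac{Z(w)Z(w')}{Z(u)} .
$$

Expanding the squares in the definition of $Z$ shows that

$$
\frac{Z(w)Z(w')}{Z(u)}=Z(w+w'-u)\,\exp\Big\{\frac1\epsilon\int_0^T(w-u)\cdot(w'-u)\,ds\Big\}.
$$

On $\Omega_R$ we have $|w-u|\le\eta$ and

$$
|w'-u|\le C_V:=1+\sup_{K\times\mathbb T^d}|\sigma^{\mathsf T}J^{\mathsf T}\nabla(V-U)|.
$$

Since $\mathrm E\,Z(w+w'-u)=1$, it follows that

$$
\liminf_{\epsilon\to0}\,-\epsilon\log\mathrm E[Y;\Omega_R]\ \ge\ U(0,x_0)+V(0,x_0)-(2+TC_V)\,\eta .
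$$

Let $\eta\to0$, and then take the supremum over $V$. By Lemma 2, the left side is at least $M$. Together with (8), this proves the theorem. ∎

## 6. Probabilities and discontinuous costs

**Corollary.** *The theorem holds for every Borel function $h:\mathbb R^d\to(-\infty,\infty]$ that is bounded below, provided $G$ is defined using the lower semicontinuous envelope $h_*$ of $h$.*

*Proof.* Again assume $h\ge0$. The bounded continuous functions

$$
h_n(x)=\min\Big\{n,\ \inf_z\,[\,h(z)+n|x-z|\,]\Big\}
$$

increase to $h_*\le h$. Let $G_n$ be the value at $(0,x_0)$ for the terminal cost $h_n$.

Neither Lemma 1 nor the estimates of Section 5 use continuity of $h$ or an upper bound on it. The subsolutions that Lemma 2 provides for $h_n$ are also subsolutions for $h$. Section 5, with $M=G_n+U(0,x_0)$, therefore gives

$$
\liminf_{\epsilon\to0}-\epsilon\log Q^\epsilon\ge G_n+U(0,x_0)\qquad\text{for every }n.
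$$

It remains to show that $\lim_nG_n\ge G(0,x_0)$, and we may assume that this limit is finite. Choose paths $\phi_n$ whose costs are within $1/n$ of $G_n$. They are bounded in $H^1$, so a subsequence converges uniformly, and weakly in $H^1$, to a path $\phi$. Along it, $q(\phi_n)^{-1/2}(\dot\phi_n-r(\phi_n))$ converges weakly in $L^2$ to the same expression for $\phi$. By weak lower semicontinuity of the norm, and since $h_n\ge h_m$ for $n\ge m$,

$$
\int_0^T\ell(\phi,\dot\phi)\,ds+h_m(\phi(T))\le\lim_nG_n\qquad\text{for every }m.
$$

Let $m\to\infty$. ∎

Take $h=0$ on a Borel set $D$ and $h=\infty$ elsewhere. Then $G(0,x_0)$ in the corollary is the least action needed to reach $\overline D$ at time $T$. If $D$ is regular in the sense of [5], this equals the infimum of the action over paths ending in $D$. This proves Proposition 4.2 of [5].
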